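\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\der{\partial}
\def\d{\delta}
\def\D{\Delta}
\def\s{\sigma}
\def\g{\gamma}
\def\o{\omega}
\def\ra{\rightarrow}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\mT{\mathbb{T}}
\def\mF{\mathbb{F}}
\def\mE{\mathbb{E}}
\def\ggu{\mathfrak{u}}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}}
\def\Aut{{\rm Aut}}
\def\TAut{{\rm TAut}}
\def\UAut{{\rm UAut}}
\def\Der{{\rm Der}}
\def\im{{\rm im}}
\def\tQ{\widetilde{Q}}

\begin{document}


\title{The triangulation and conjugacy problems for polynomial derivations are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

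\maketitle

\begin{abstract}
Let $\ggu_n$ be the Lie algebra of triangular derivations of $P_n=K[x_1,\ldots ,x_n]$ in characteristic zero. A derivation of $P_n$ is {\em triangulable} if a polynomial automorphism conjugates it into $\ggu_n$. For every recursively enumerable set $S\subseteq \N$, a line $D_a=D'+aD''$, $a\in K$, of locally nilpotent derivations of some $P_n$ is constructed such that
$$D_a\ \text{is triangulable}\iff D_a\ \text{is stably triangulable}\iff a\in S.$$
Hence, for every sufficiently large $n$, no algorithm recognizes the triangulable, or the stably triangulable, actions of the additive group on affine $n$-space. It is also proved that, for large $n$, the conjugacy problem in the group $\Aut_K(P_n)$ is undecidable, even if both automorphisms are triangular and one of them is fixed. The same is true of the orbit problem for the action on $\ggu_n$ of its group of automorphisms.

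$\noindent $

{\em Key Words: Triangular derivation, locally nilpotent derivation, triangulability, polynomial automorphism, conjugacy problem, Hilbert's tenth problem.}

{\em Mathematics subject classification 2020: 14R20, 14R10, 13N15, 17B66, 03D35.}

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The Lie algebra $\ggu_n$, Diophantine sets and differential equations.
\item The triangular derivation associated with a system of differential equations.
\item The triangulation problem is undecidable.
\item The conjugacy problem and the orbits of the group of automorphisms of $\ggu_n$.
\end{enumerate}
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The following notation is fixed for the whole paper: $K$ is an arbitrary field of characteristic zero; $\N =\{ 0,1,\ldots \}\subset K$; $P_n=K[x_1,\ldots ,x_n]$ and $P_0=K$; $\der_i=\der /\der x_i$, and $\der_T=\der /\der T$ for any other variable $T$; $f(0)$ is the constant term of a polynomial $f$;
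$$\ggu_n=P_0\der_1\oplus P_1\der_2\oplus \cdots \oplus P_{n-1}\der_n$$
is the Lie algebra of {\em triangular} derivations and $G_n=\Aut_K(\ggu_n)$; $\TAut_K(P_n)$ consists of the automorphisms $x_i\mapsto \lambda_ix_i+a_i$ with $\lambda_i\in K^*$ and $a_i\in P_{i-1}$, and $\UAut_K(P_n)$ of those with all $\lambda_i=1$.

A derivation of $P_n$ is extended to $P_N$, $N\geq n$, by sending the new variables to zero. Derivations $D$ and $E$ of $P_n$ are {\em conjugate} if $E=\s D\s^{-1}$ for some $\s \in \Aut_K(P_n)$, and $D$ is {\em triangulable} if it is conjugate to an element of $\ggu_n$. The word {\em stably} means `after extension to some $P_N$'. In the algorithmic statements the input has rational coefficients, while the automorphisms sought may have coefficients in $K$.

{\bf The triangulation problem}. The locally nilpotent derivations of $P_n$ correspond to the actions of the additive group on affine $n$-space, and the elements of $\ggu_n$ are the basic examples. Two questions arise at once. Which locally nilpotent derivations are conjugate to an element of $\ggu_n$? When are two elements of $\ggu_n$ conjugate?

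For $n=2$, every locally nilpotent derivation is triangulable (Rentschler \cite{Rentschler}). This fails for $n=3$ (Bass \cite{Bass}) and for all $n\geq 3$ (Popov \cite{Popov87}); for the stable version see \cite{KZ}. Criteria for triangulability were found by Freudenburg \cite{Freudenburg} and, for $n=3$, by Daigle \cite{Daigle}. Barkatou, El Houari and El Kahoui \cite{BEE} gave an algorithm that decides the first question for $n=3$. If birational changes of variables are allowed, then every action is stably triangulable (Deveney and Finston; see \cite{Popov15}, where this is extended to all connected solvable affine algebraic groups).

Our main result shows that in high dimension the set of triangulable derivations is as complicated as it can be.

\begin{itemize}
\item {\rm (Theorem \ref{MAIN})} {\em Let $S\subseteq \N$ be a recursively enumerable set. There are a number $n$ and derivations $D'$, $D''$ of $\Z [x_1,\ldots ,x_n]$, independent of $K$, such that for every $a\in K$ the derivation $D_a=D'+aD''$ of $P_n$ is locally nilpotent and the following statements are equivalent.}
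\begin{enumerate}
\item $a\in S$.
\item {\em $D_a$ is triangulable.}
\item {\em $D_a$ is stably triangulable.}
\end{enumerate}
\item {\rm (Corollary \ref{UNDEC})} {\em For every sufficiently large $n$, no algorithm decides whether a locally nilpotent derivation of $P_n$ is triangulable, and none decides whether it is stably triangulable.}
\end{itemize}

For example, there is a line of locally nilpotent derivations whose triangulable members are those with $a$ a prime number. So triangulability is not a constructible condition in algebraic families.

{\bf The conjugacy problem and the orbits of the group $G_n$}. The group $G_n$ was computed by Bavula \cite{Bav-Aut}. Although the group is explicit, its orbits cannot be told apart effectively, and neither can the conjugacy classes of triangular derivations.

\begin{itemize}
\item {\rm (Theorem \ref{CONJ})} {\em Let $S\subseteq \N$ be a recursively enumerable set. There are a number $n$, an element $E\in \ggu_n$ and a computable sequence $E_a\in \ggu_n$, $a\in \N$, all with integer coefficients, such that for every $N>n$ the following statements are equivalent.}
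\begin{enumerate}
\item $a\in S$.
\item {\em $E_a$ and $E$ are conjugate under $\UAut_K(P_n)$.}
\item {\em $E_a$ and $E$ lie in the same $G_N$-orbit in $\ggu_N$.}
\item {\em $E_a$ and $E$ are stably conjugate.}
\end{enumerate}
\item {\rm (Corollary \ref{CONJAUT})} {\em For every sufficiently large $n$, the conjugacy problem in the group $\Aut_K(P_n)$ is undecidable.}
\end{itemize}

The numbers $n$ that come out of the proofs are very large, and we make no attempt to reduce them. Nothing is claimed for small dimensions such as $n=4$.

{\bf The ideas of the proofs and their origin}. There are three steps.

In Section \ref{PRELIM}, Hilbert's tenth problem is restated as the existence of a polynomial solution of a system of linear differential equations. This reduction is known; see Adler \cite{Adler} and Denef and Lipshitz \cite{DL}.

In Section \ref{SYSTEM}, such a system is replaced by one equation $\d (g)=f$ with $\d$ triangular (Proposition \ref{IMAGE}). The tool is the infinite sequence of invariants behind the counterexample of Daigle and Freudenburg \cite{DF} to Hilbert's fourteenth problem, which descends from that of Roberts \cite{Roberts}.

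In Sections \ref{TRIANG} and \ref{ORBITS}, the pair $(\d ,f)$ is built into a derivation of a larger polynomial algebra, much as a word is built into a group presentation in the Adian--Rabin theorem. For the triangulation problem the model is
$$\d +f\cdot (qy-pz)(p\der_y+q\der_z).$$
Here $(qy-pz)(p\der_y+q\der_z)$ is the derivation whose exponential is the well-known automorphism of Anick. If $f=\d (g)$, a change of $y$ and $z$ removes the second summand. The difficulty lies in the converse, since a triangulating automorphism is arbitrary and may involve any number of additional variables. We add terms to the model which fix, to a sufficient extent, the position at the origin of the tangent flag of {\em any} triangular coordinate system. A suitable minor of the inverse Jacobian matrix of that system then produces a solution of $\d (g)=\rho f$, where $\d (\rho )=0$ and $\rho (0)\neq 0$ (Theorem \ref{CRIT}). Proposition \ref{IMAGE} is designed so that the factor $\rho$ does no harm.

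%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Lie algebra $\ggu_n$, Diophantine sets and differential equations}\label{PRELIM}

This section contains the known results that are used later, in the form in which we need them.

{\bf Derivations and their exponentials}. For a locally nilpotent derivation $D$ of $P_n$, the map $e^D$ is an automorphism, $e^D-1$ is locally nilpotent, and $D=\ln (e^D)$. The exponential maps $\ggu_n$ bijectively onto $\UAut_K(P_n)$ (Proposition 3.2, \cite{Bav-Aut}).

\begin{lemma}\label{EXP}
Let $D$ and $E$ be locally nilpotent derivations of $P_n$.
\begin{enumerate}
\item $D$ and $E$ are conjugate iff $e^D$ and $e^E$ are conjugate in $\Aut_K(P_n)$.
\item $D$ is triangulable iff $e^D$ is conjugate to an element of $\TAut_K(P_n)$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The exponential and the logarithm commute with conjugation.

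2. By statement 1, it suffices to show that if $\tau \in \TAut_K(P_n)$ and $\tau -1$ is locally nilpotent, then $\tau \in \UAut_K(P_n)$. This follows from $(\tau -1)^k(x_i)\in (\lambda_i-1)^kx_i+P_{i-1}$. $\Box$

{\bf The group $G_n$}.

\begin{theorem}\label{BAV}
{\rm (Theorem 5.3, \cite{Bav-Aut})} For $n\geq 2$, $G_n=\mT^n\ltimes (\UAut_K(P_n)_n\rtimes (\mF_n'\times \mE_n))$. The first two factors act on $\ggu_n$ as conjugations by elements of $\TAut_K(P_n)$, and the group $\mF_n'\times \mE_n$ acts trivially on $\ggu_n/P_{n-1}\der_n$.
\end{theorem}

\begin{corollary}\label{ORB}
Let $D,E\in \ggu_n$ and $N>n$. If $D$ and $E$ lie in the same $G_N$-orbit, then they are stably conjugate.
\end{corollary}

{\it Proof}. By Theorem \ref{BAV}, $E=\tau (D+c\der_N)\tau^{-1}$ for some $\tau \in \TAut_K(P_N)$ and $c\in P_{N-1}$. Restrict this equality to the $\tau$-stable subalgebra $P_{N-1}$. $\Box$

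{\bf Diophantine sets}.

\begin{theorem}\label{DPRM}
{\rm (Davis, Putnam, Robinson and Matiyasevich, \cite{Mat})} For every recursively enumerable set $S\subseteq \N$ there are $r\geq 2$ and $F\in \Z [T_1,\ldots ,T_r]$ such that $S=\{ \alpha_1\, |\, \alpha \in \N^r,\ F(\alpha )=0\}$.
\end{theorem}

Let $V=K[v_1,\ldots ,v_r]$ where $r\geq 2$. By a {\em first order system} we mean a map
\begin{equation}\label{Ldef}
L:V^d\ra V^l,\qquad L(g)_k=\sum_{j=1}^d\Big( a_{kj0}\, g_j+\sum_{i=1}^ra_{kji}\, \der_{v_i}(g_j)\Big) ,\qquad a_{kji}\in V.
\end{equation}

\begin{lemma}\label{PDE}
Let $S\subseteq \N$ be a recursively enumerable set. The following data exist, have integer coefficients and do not depend on $K$.
\begin{enumerate}
\item First order systems $L',L'':V^d\ra V^l$ such that, for all $a\in K$, $(1,0,\ldots ,0)\in \im (L'+aL'')$ iff $a\in S$.
\item A first order system $L$ such that, for all $a\in \N$, $(v_1^a,0,\ldots ,0)\in \im (L)$ iff $a\in S$.
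\end{enumerate}
\end{lemma}

{\it Proof}. Take $F$ as in Theorem \ref{DPRM} and put $H_i=v_i\der_{v_i}$. Then $F(H)(v^\alpha )=F(\alpha )v^\alpha$, so the kernel of $F(H)$ is spanned by the monomials $v^\alpha$ with $F(\alpha )=0$.

1. Consider the following equations in the unknowns $g,h_1,\ldots ,h_r\in V$:
$$g+\sum_{i=1}^r(v_i-1)h_i=1,\qquad F(H)(g)=0,\qquad H_1(g)-ag=0.$$
For a given $g$, the first equation is solvable iff $g(1,\ldots ,1)=1$. The other two say that every monomial $v^\alpha$ of $g$ has $F(\alpha )=0$ and $\alpha_1=a$. So there is a solution iff $a\in S$. To obtain a first order system, introduce unknowns $g_\beta$ for $\beta \in \N^r$, $|\beta |\leq \deg F$, with $g_0=g$, and equations $g_{\beta +e_i}=H_i(g_\beta )$ for $|\beta |<\deg F$, where $e_1,\ldots ,e_r$ is the standard basis of $\Z^r$. Then $F(H)(g)$ is an integral linear combination of the $g_\beta$.

2. Treat in the same way the equations
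$$g+\sum_{i=2}^r(v_i-1)h_i=v_1^a,\qquad F(H)(g)=0.$$
Now the first one is solvable iff $g(v_1,1,\ldots ,1)=v_1^a$. $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The triangular derivation associated with a system of differential equations}\label{SYSTEM}

In this section, a triangular derivation $\d_L$ is attached to each first order system $L$, and a polynomial $f_b$ to each right hand side $b$. The result needed later is Proposition \ref{IMAGE}.

{\bf The polynomials $\g_k$}. Let $\D =x^3\der_s+s\der_t+t\der_u$, a derivation of $\Q [x,s,t,u]$. Give $x$ the degree $1$ and $s,t,u$ the degree $3$. The next lemma is not new: it underlies the example of \cite{DF}; see also \cite{Essen} and \cite{FK}. A proof is included for completeness.

\begin{lemma}\label{CABLE}
There are homogeneous polynomials $\g_k\in \Q [x,s,t,u]$ of degree $2k+1$, $k\in \N$, such that $\g_0=x$, $\g_1=s$ and $\D (\g_k)=x^2\g_{k-1}$ for all $k\geq 1$.
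\end{lemma}

{\it Proof}. The space $W$ with basis $x^3,s,t,u$ can be regarded as the irreducible $\mathfrak{sl}_2$-module in which these vectors have weights $3,1,-1,-3$ and $\D$ is the raising operator. Give $x$ the weight $1$. We construct $\g_k$ by induction, with the additional property that it has weight $1$. This property holds for $k=0,1$.

Let $k\geq 2$ and write $2k+1=3m+e$ with $e\in \{ 0,1,2\}$. The homogeneous polynomials of degree $2k+1$ form the space $x^e\, {\rm Sym}^m(W)$. Therefore, $x^2\g_{k-1}=x^e\g$ where $\g \in {\rm Sym}^m(W)$ has weight $3-e>0$. In a finite dimensional $\mathfrak{sl}_2$-module, every vector of positive weight lies in the image of the raising operator. So $\g =\D (\g')$ for some $\g'\in {\rm Sym}^m(W)$ of weight $1-e$, and we put $\g_k=x^e\g'$. $\Box$

{\bf The algebra $A$ and its invariants}. Let
$$A=V[w,x,s,t,u,p_1,\ldots ,p_r],\qquad \theta =\sum_{i=1}^rp_i\der_{v_i},$$
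and let $\d$ be the derivation
\begin{equation}\label{ddef}
\d =\d'+w\d'',\qquad \d'=s\der_t+t\der_u,\qquad \d''=x^3\der_s+x^2\theta .
\end{equation}
It preserves the $\Z^2$-grading of $A$ given by
$$\deg x=(1,1),\quad \deg s=\deg t=\deg u=(1,0),\quad \deg p_i=(0,1),\quad \deg w=(-2,-3),\quad \deg v_i=(0,0).$$
The elements $\o_0=x,\ \o_1=sp_1,\ \ldots ,\ \o_r=sp_r$ have degree $(1,1)$ and are algebraically independent over $V$. Let $B=V[\o_0,\ldots ,\o_r]=\bigoplus_{j\geq 0}B_j$, graded by the degree in the $\o_i$. Since $\d'(B)=0$, we have $\d (B)\subseteq wA$. Define the $K$-linear map
$$\phi :V\ra B_1,\qquad \phi (g)=\o_0\, g-\sum_{i=1}^r\o_i\, \der_{v_i}(g).$$

\begin{lemma}\label{INV}
\begin{enumerate}
\item For every $g\in V$ there is $G\in A$ such that $\d (G)=0$ and $G\equiv \phi (g)\pmod w$.
\item If $G\in A$ has degree $(1,1)$ and $\d (G)=0$, then $G\equiv \phi (g)\pmod w$ for some $g\in V$.
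\item If $G\in A$ has degree $(0,0)$ and $\d (G)=0$, then $G\equiv G(0)\pmod w$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Every monomial of $\g_k$ has odd total degree in the usual sense, and for $k\geq 2$ this total degree is at least $3$. So the rule
$$\Gamma_k(\lambda^2,x,s,t,u)=\lambda^{-1}\g_k(\lambda x,\lambda s,\lambda t,\lambda u)$$
defines polynomials $\Gamma_k\in \Q [w,x,s,t,u]$ with $\Gamma_0=x$, $\Gamma_1=s$ and $\Gamma_k\in wA$ for $k\geq 2$. The substitution turns $\D$ into $wx^3\der_s+s\der_t+t\der_u$, where $w=\lambda^2$. Hence $\d (\Gamma_k)=wx^2\Gamma_{k-1}$ for $k\geq 1$. The finite sum $G=\sum_{k\geq 0}(-1)^k\Gamma_k\theta^k(g)$ satisfies
$$\d (G)=wx^2\Big( \sum_{k\geq 1}(-1)^k\Gamma_{k-1}\theta^k(g)+\sum_{k\geq 0}(-1)^k\Gamma_k\theta^{k+1}(g)\Big) =0,$$
and $G\equiv xg-s\theta (g)=\phi (g)\pmod w$.

2 and 3. Write $G=G_0+wG_1+\cdots$ where the $G_i$ do not involve $w$. Then $\d'(G_0)=0$ and $\d''(G_0)=-\d'(G_1)$. In particular,
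\begin{equation}\label{st0}
\d''(G_0)|_{s=t=0}=0.
\end{equation}
In statement 2, $G_0=xg+\sum_ip_i(sg_i+tg_i'+ug_i'')$ for some $g,g_i,g_i',g_i''\in V$. The equality $\d'(G_0)=0$ gives $g_i'=g_i''=0$. Then (\ref{st0}) reads $x^3\sum_ip_i(g_i+\der_{v_i}(g))=0$, and so $G_0=\phi (g)$. In statement 3, $G_0\in V$ and (\ref{st0}) reads $x^2\theta (G_0)=0$. So $G_0$ is a constant. $\Box$

{\bf The matrix $C_L$}. Fix a first order system $L$ as in (\ref{Ldef}). Let $\mu =\o_0\o_1\cdots \o_r$ and let $J$ be the ideal $(\o_0^2,\ldots ,\o_r^2)$ of $B$. Then
$$B_{r+1}=V\mu \oplus J_{r+1}.$$
Let $\Omega$ be the finite set of all monomials in $\o_0,\ldots ,\o_r$ that have degree $r$ and belong to $J$. We define an $l\times d'$ matrix $C_L=(c_{kj})$ with entries in $B_r$. Its first $d$ columns are given by
$$c_{kj}=a_{kj0}\frac{\mu}{\o_0}-\sum_{i=1}^ra_{kji}\frac{\mu}{\o_i}.$$
In addition, for each $k=1,\ldots ,l$, each $\nu \in \Omega$ and each $c\in \{ \nu ,v_1\nu ,\ldots ,v_r\nu \}$, there is a column with $c$ in row $k$ and zeros elsewhere. The map $\phi$ is applied to vectors entry by entry.

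\begin{lemma}\label{MATRIX}
Let $b\in V^l$. Then $b\in \im (L)$ iff $\mu b=C_L\, \phi (g)$ for some $g\in V^{d'}$.
\end{lemma}

{\it Proof}. For $g\in V$ and $1\leq i\leq r$,
$$\o_ig=v_i\phi (g)-\phi (v_ig),\qquad \o_0g=\phi (g)+\sum_{i=1}^r\o_i\der_{v_i}(g).$$
Hence $B_1=\phi (V)+\sum_iv_i\phi (V)$. Since $r\geq 2$, we have $J_{r+1}=\sum_{\nu \in \Omega}\nu B_1$. So, as the entries $g_j$ with $j>d$ vary, the additional columns contribute to $C_L\, \phi (g)$ precisely all the vectors of $(J_{r+1})^l$. For the first $d$ columns,
$$\sum_{j=1}^dc_{kj}\phi (g_j)\equiv \mu \, L(g_1,\ldots ,g_d)_k\pmod{J_{r+1}}.$$
The lemma follows. $\Box$

{\bf The derivation $\d_L$}. Adjoin two variables $\eta$ and $\zeta$ to $A$ and extend $\d$ by
$$\d (\eta )=w\zeta ,\qquad \d (\zeta )=0.$$
Put $\kappa =3r+4$. For every $c\in B$, the element $\d (\eta^\kappa c)$ is divisible by $w$.

\begin{lemma}\label{ETA}
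Let $c\in B_{r+1}$. If there is $F\in A[\eta ,\zeta ]$ with $\d (F)=0$ and $F\equiv \eta^\kappa c\pmod w$, then $c=0$.
\end{lemma}

{\it Proof}. The derivation $\d$ preserves the total degree in $\eta$ and $\zeta$. So we may assume that $F=\sum_{i=0}^\kappa \eta^{\kappa -i}\zeta^iF_i$ with $F_i\in A$. The equality $\d (F)=0$ gives $\d (F_i)=-(\kappa -i+1)wF_{i-1}$ for $1\leq i\leq \kappa$. Hence
$$\d^\kappa (F_\kappa )=(-1)^\kappa \kappa !\, w^\kappa F_0.$$
Give the variables $u,t,s,x$ the orders $1,2,3,3$, and all the other variables of $A$ the order $0$. By (\ref{ddef}), $\d$ sends a monomial of $A$ to a linear combination of monomials of strictly greater order. Therefore, every monomial of $F_0$ has order at least $\kappa$. But $F_0|_{w=0}=c$, and every monomial of $c$ has order $3(r+1)<\kappa$. So $c=0$. $\Box$

Let $R=A[\eta ,\zeta ,y_1,\ldots ,y_{d'},z_1,\ldots ,z_l]$. Extend $\d$ to a derivation $\d_L$ of $R$, and define $f_b\in R$ for $b\in V^l$, by the formulas
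\begin{equation}\label{dL}
\d_L(z_k)=0,\qquad \d_L(y_j)=\sum_{k=1}^l\frac{\d (\eta^\kappa c_{kj})}{w}\, z_k,\qquad f_b=\sum_{k=1}^l\frac{\d (\eta^\kappa \mu b_k)}{w}\, z_k.
\end{equation}
The following properties are immediate from the definitions.

(i) $\d_L$ is triangular for the order of variables $w,x,p_i,\zeta ,z_k,s,t,u,v_i,\eta ,y_j$, and every element of $\d_L(R)$ has zero constant term.

(ii) For fixed $r$, $d$ and $l$, the algebra $R$ is fixed, the map $L\mapsto \d_L$ is affine, and $f_b$ does not depend on $L$.

(iii) If $L$ and $b$ have integer coefficients, then so do $\d_L$ and $f_b$.

\begin{proposition}\label{IMAGE}
Let $b\in V^l$. The following statements are equivalent.
\begin{enumerate}
\item $b\in \im (L)$.
\item $f_b\in \d_L(R)$.
\item $\rho f_b\in \d_L(R)$ for some $\rho \in \ker (\d_L)$ with $\rho (0)\neq 0$.
\end{enumerate}
\end{proposition}

{\it Proof}. $(1\Rightarrow 2)$ By Lemma \ref{MATRIX} and Lemma \ref{INV}.(1), there are $G_j,h_k\in A$ such that $\d (G_j)=0$ and $\mu b_k=\sum_jc_{kj}G_j+wh_k$. Then
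$$\d_L\Big( \sum_jG_jy_j+\sum_k\eta^\kappa h_kz_k\Big) =\sum_k\frac{1}{w}\, \d \Big( \eta^\kappa \big( \sum_jc_{kj}G_j+wh_k\big) \Big) z_k=f_b.$$

$(2\Rightarrow 3)$ Take $\rho =1$.

$(3\Rightarrow 1)$ Extend the grading of $A$ to a $\Z^4$-grading of $R$. The elements of $A$ have the last two coordinates equal to zero, and
$$\deg \eta =(0,0,1,0),\quad \deg \zeta =(2,3,1,0),\quad \deg z_k=(0,0,0,1),\quad \deg y_j=(r+2,r+3,\kappa ,1).$$
The derivation $\d_L$ preserves this grading, and $f_b$ is homogeneous of degree $(r+3,r+4,\kappa ,1)$.

Let $\rho f_b=\d_L(\Phi )$. Passing to homogeneous components, we may assume that $\rho$ has degree zero and that $\Phi$ has degree $(r+3,r+4,\kappa ,1)$; this does not change $\rho (0)$. The last two coordinates of the degree of each variable are non-negative. Hence $\rho \in A$ and
$$\Phi =\sum_jG_jy_j+\sum_kh_kz_k,$$
where $G_j\in A$ has degree $(1,1)$ and $h_k\in A[\eta ,\zeta ]$. The coefficient of $y_j$ in the equality $\d_L(\Phi )=\rho f_b$ gives $\d (G_j)=0$. The coefficient of $z_k$, multiplied by $w$, then gives
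\begin{equation}\label{Fk}
\d \Big( \eta^\kappa \big( \sum_jc_{kj}G_j-\rho \mu b_k\big) +wh_k\Big) =0.
\end{equation}
By Lemma \ref{INV}.(2,3), $G_j\equiv \phi (g_j)$ for some $g_j\in V$, and $\rho \equiv \rho (0)$, modulo $w$. Lemma \ref{ETA}, applied to (\ref{Fk}), yields
$$\sum_jc_{kj}\phi (g_j)=\rho (0)\mu b_k,\qquad k=1,\ldots ,l.$$
Divide by $\rho (0)$ and apply Lemma \ref{MATRIX}. $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The triangulation problem is undecidable}\label{TRIANG}

In this section, the equation $\d (g)=f$ is related to the triangulability of a derivation $D(\d ,f)$ (Theorem \ref{CRIT}), and the main result is deduced (Theorem \ref{MAIN}).

From now on, $R=P_m$ with $m\geq 1$, $\gm =(x_1,\ldots ,x_m)$, $f\in R$, and $\d \in \ggu_m$ is any triangular derivation with $\d (R)\subseteq \gm$. The letters that named the variables of Section \ref{SYSTEM} are free to be used again. We consider the condition
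\begin{equation}\label{STAR}
\rho f\in \d (R)\quad \text{for some } \rho \in \ker (\d ) \text{ with } \rho (0)\neq 0.
\end{equation}

{\bf The derivation $D(\d ,f)$}. Let $Q_0=R[h,p,q,s_1,\ldots ,s_m,t_1,\ldots ,t_m]$ and $Q=Q_0[y,z]$, a polynomial algebra in $3m+5$ variables. Put
\begin{equation}\label{Ddef}
D(\d ,f)=h\d +hf\, (qy-pz)(p\der_y+q\der_z)+\sum_{i=1}^mx_i\, (s_i^2\der_y+t_i^2\der_z).
\end{equation}

\begin{theorem}\label{CRIT}
Let $D=D(\d ,f)$.
\begin{enumerate}
\item $D$ is a locally nilpotent derivation of $Q$.
\item If $f\in \d (R)$, then $D$ is triangulable.
\item If $D$ is stably triangulable, then condition (\ref{STAR}) holds.
\end{enumerate}
\end{theorem}

{\it Proof}. Let $\ell =qy-pz$. Then $D(\ell )=\sum_ix_i(qs_i^2-pt_i^2)\in Q_0$. The restriction of $D$ to $Q_0$ is $h\d$, which is triangular when $x_1,\ldots ,x_m$ are put last.

1. The elements killed by a power of $D$ form a subalgebra. It contains $Q_0$, hence $\ell$, hence $D(y)$ and $D(z)$, hence $y$ and $z$.

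2. Let $f=\d (g)$, and put $y'=y-gp\ell$ and $z'=z-gq\ell$. Since $qy'-pz'=\ell$, we have $Q=Q_0[y',z']$. The elements
$$D(y')=\sum_ix_is_i^2-gp\, D(\ell ),\qquad D(z')=\sum_ix_it_i^2-gq\, D(\ell )$$
belong to $Q_0$. So $D$ is triangular in the new coordinates.

3. Let $\tQ$ be obtained from $Q$ by adjoining variables killed by $D$, and suppose that $D$ is triangular in a coordinate system $X_1,\ldots ,X_M$ of $\tQ$. By a {\em variable} we always mean one of the $M$ original variables of $\tQ$, and the origin is the point at which they all vanish. Let $Y$ be the set of variables other than $x_1,\ldots ,x_m$.

The derivations $\xi_j=\der /\der X_{M+1-j}$, $j=1,\ldots ,M$, form a basis of the $\tQ$-module $\Der_K(\tQ )$. Since $D$ is triangular in the $X_j$, we have $[D,\xi_j]=\sum_{l<j}u_{lj}\xi_l$ for some $u_{lj}\in \tQ$. Thus, for every variable $T$,
\begin{equation}\label{FLAG}
D(\xi_j(T))=\xi_j(D(T))+\sum_{l<j}u_{lj}\, \xi_l(T).
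\end{equation}
The values $\xi_1(0),\ldots ,\xi_M(0)$ form a basis of the tangent space at the origin. Let $k\geq 0$ be the largest number such that $\xi_j(x_i)(0)=0$ for all $j\leq k$ and all $i$. Then $k<M$. Let $W$ be the span of $\xi_1(0),\ldots ,\xi_k(0)$.

{\em Claim 1: $\der_y,\der_z\in W$.}

Choose $i$ with $\xi_{k+1}(x_i)(0)\neq 0$, and let $\gb$ be the ideal generated by all the variables except $s_i$. Since $\d (R)\subseteq \gm$, formula (\ref{Ddef}) shows that $D(y)\equiv x_is_i^2\pmod{\gb^2}$ and that $D(T)\in \gb^2$ for every variable $T\neq y$. In particular, $D(\tQ )\subseteq \gb$. Every derivation maps $\gb^2$ into $\gb$. So the equalities (\ref{FLAG}) for $j=k+1$ give
$$s_i^2\, \xi_{k+1}(x_i)\, \der_y+\sum_{l\leq k}u_{l,k+1}\, \xi_l=0$$
in the free $K[s_i]$-module $\Der_K(\tQ )/\gb \, \Der_K(\tQ )$. The coefficient of $\der_y$ is a nonzero element of $K[s_i]$, and $\xi_1,\ldots ,\xi_k$ is part of a basis of this module. Therefore, $\der_y\in \sum_{l\leq k}K[s_i]\xi_l$. Setting $s_i=0$, we get $\der_y\in W$. The same argument with $t_i$ in place of $s_i$ gives $\der_z\in W$.

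For a subset $I\subseteq Y$ with $|I|\leq k$, put
$$\D_I=\det \big( \xi_j(T)\big)_{T\in I,\ 1\leq j\leq |I|},$$
the rows being taken in a fixed order.

{\em Claim 2: there is a set $I$ that contains exactly one of the variables $y$, $z$ and has $\D_I(0)\neq 0$.}

The vectors $\xi_1(0),\ldots ,\xi_k(0)$ are linearly independent and have no components along $\der_{x_1},\ldots ,\der_{x_m}$. So $\D_{I_k}(0)\neq 0$ for some $I_k\subseteq Y$ with $|I_k|=k$. This means that the projection of $W$ to the coordinates in $I_k$ is injective. By Claim 1, $y,z\in I_k$. Expanding repeatedly along the last column, we find sets $I_k\supset I_{k-1}\supset \cdots \supset I_0=\emptyset$ with $|I_j|=j$ and $\D_{I_j}(0)\neq 0$. One of them contains exactly one of $y$ and $z$. This proves Claim 2.

Let $\ga$ be the ideal generated by all the variables except $x_1,\ldots ,x_m,h,p,q$. It is $D$-stable, and $D$ induces the derivation $h\d$ on $\tQ /\ga =R[h,p,q]$. By (\ref{Ddef}), every derivation $\xi$ of $\tQ$ satisfies
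\begin{equation}\label{moda}
\xi (D(y))\equiv hf\big( pq\, \xi (y)-p^2\xi (z)\big) ,\qquad \xi (D(z))\equiv hf\big( q^2\xi (y)-pq\, \xi (z)\big) \pmod{\ga },
\end{equation}
while $D(T)=0$ for the remaining $T\in Y$.

Take $I$ as in Claim 2 and differentiate the determinant $\D_I$ using (\ref{FLAG}). The terms with $u_{lj}$ contribute nothing, because they replace a column by a combination of the preceding columns. The terms $\xi_j(D(T))$ occur in one row only. So, by (\ref{moda}), in the algebra $R[h,p,q]$ we have
$$h\d (\D_I)=\begin{cases}
hf\, (pq\, \D_I-p^2\D')& \text{if }y\in I,\\
hf\, (-pq\, \D_I+q^2\D')& \text{if }z\in I,
\end{cases}$$
where $\D'$ is the determinant in which the row of $y$ is replaced by the row of $z$, or vice versa. Cancel $h$ and then set $h=0$. Let $\rho ,g\in R$ be the coefficients of the monomials $1$ and $pq$ in the resulting image of $\D_I$ in $R[p,q]$. Comparing the coefficients of these two monomials gives
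$$\d (\rho )=0,\qquad \d (g)=\pm \rho f.$$
Finally, $\rho (0)=\D_I(0)\neq 0$. So (\ref{STAR}) holds. $\Box$

{\bf A line of derivations with prescribed triangulable members}.

\begin{theorem}\label{MAIN}
Let $S\subseteq \N$ be a recursively enumerable set. There are a number $n$ and derivations $D'$, $D''$ of $\Z [x_1,\ldots ,x_n]$, independent of $K$, such that for every $a\in K$ the derivation $D_a=D'+aD''$ of $P_n$ is locally nilpotent and the following statements are equivalent.
\begin{enumerate}
\item $a\in S$.
\item $D_a$ is triangulable.
\item $D_a$ is stably triangulable.
\end{enumerate}
\end{theorem}

{\it Proof}. Let $L_a=L'+aL''$ be as in Lemma \ref{PDE}.(1), and let $b=(1,0,\ldots ,0)$. By property (i) of Section \ref{SYSTEM}, we can form the derivation $D_a=D(\d_{L_a},f_b)$. By properties (ii) and (iii) and by (\ref{Ddef}), it has the form $D'+aD''$ where $D'$ and $D''$ have integer coefficients. It is locally nilpotent by Theorem \ref{CRIT}.(1).

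$(1\Rightarrow 2)$ If $a\in S$, then $b\in \im (L_a)$. By Proposition \ref{IMAGE}, $f_b$ lies in the image of $\d_{L_a}$. Now apply Theorem \ref{CRIT}.(2).

$(2\Rightarrow 3)$ This is trivial.

$(3\Rightarrow 1)$ By Theorem \ref{CRIT}.(3), statement 3 of Proposition \ref{IMAGE} holds. So $b\in \im (L_a)$, that is $a\in S$. $\Box$

{\it Remark}. Let $K$ be algebraically closed and let $D$ have rational coefficients. For a given $e\in \N$, the existence of $\s \in \Aut_K(P_n)$ with $\deg \s \leq e$, $\deg \s^{-1}\leq e$ and $\s D\s^{-1}\in \ggu_n$ amounts to the solvability in $K$ of a finite system of polynomial equations over $\Q$. This is decidable. So, for any line $D'+aD''$ defined over $\Q$, the set of $a\in \N$ that give a triangulable derivation is recursively enumerable. Theorem \ref{MAIN} says that there is no other restriction on this set.

\begin{corollary}\label{UNDEC}
There is a number $n_0$, independent of $K$, such that the following holds for every $n\geq n_0$.
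\begin{enumerate}
\item No algorithm decides whether a locally nilpotent derivation of $P_n$ is triangulable, and none decides whether it is stably triangulable.
\item No algorithm decides whether an automorphism of $P_n$ is conjugate to an element of $\TAut_K(P_n)$.
\item There is no computable function $\beta$ such that every triangulable derivation $D$ of $P_n$ with rational coefficients is conjugated into $\ggu_n$ by some $\s$ with $\deg \s ,\deg \s^{-1}\leq \beta (D)$.
\end{enumerate}
\end{corollary}

{\it Proof}. Apply Theorem \ref{MAIN} to a set $S$ that is recursively enumerable but not recursive, and let $n_0$ be the resulting number of variables. For $n\geq n_0$, the extension of $D_a$ to $P_n$ is triangulable iff it is stably triangulable iff $a\in S$.

1. Either algorithm would decide membership in $S$.

2. Apply Lemma \ref{EXP}.(2) to the automorphisms $e^{D_a}$, which can be computed from $a\in \N$.

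3. Suppose that $\beta$ exists. Theorem \ref{MAIN} holds both over $K$ and over its algebraic closure $\overline{K}$. So a number $a\in \N$ belongs to $S$ iff $D_a$ is triangulated over $\overline{K}$ by some $\s$ with $\deg \s ,\deg \s^{-1}\leq \beta (D_a)$. By the Remark, the set $S$ is then recursive, a contradiction. $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The conjugacy problem and the orbits of the group of automorphisms of $\ggu_n$}\label{ORBITS}

In this section, it is shown that conjugacy is undecidable already for triangular derivations (Theorem \ref{CONJ}). We keep the assumptions on $R$, $\d$ and $f$ made in Section \ref{TRIANG}.

{\bf The derivation $E(\d ,f)$}. Let $Q=R[h,s,y,z,x_0',\ldots ,x_m']$, write $x_0=h$, and put
\begin{equation}\label{Edef}
E(\d ,f)=h\d +hfy\, \der_z+s\sum_{i=0}^mx_i\, \der_{x_i'}.
\end{equation}
With the variables in the order $h,s,y,x_1,\ldots ,x_m,z,x_0',\ldots ,x_m'$, we have $Q=P_{2m+5}$ and $E(\d ,f)\in \ggu_{2m+5}$.

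\begin{proposition}\label{ECRIT}
\begin{enumerate}
\item If $f\in \d (R)$, then $E(\d ,f)$ and $E(\d ,0)$ are conjugate under $\UAut_K(P_{2m+5})$.
\item If $E(\d ,f)$ and $E(\d ,0)$ are stably conjugate, then condition (\ref{STAR}) holds.
\end{enumerate}
\end{proposition}

{\it Proof}. 1. Let $f=\d (g)$, and let $\tau$ send $z$ to $z-gy$ and fix the other variables. Since $E(\d ,f)$ kills $z-gy$, we have $E(\d ,f)\tau =\tau E(\d ,0)$.

2. Let $E=E(\d ,f)$. Suppose that $E$ and $E(\d ,0)$ are conjugate as derivations of an algebra $\tQ$ obtained from $Q$ by adjoining variables. Let $Z$ be the set consisting of $y$, $z$ and the adjoined variables. For each $T\in Z$, the derivation $E(\d ,0)$ kills $T$ and commutes with $\der_T$. By conjugation, there are elements $\varphi_T\in \ker (E)$ and derivations $\xi_T$ commuting with $E$ such that
$$\big( \xi_T(\varphi_{T'})\big)_{T,T'\in Z}\quad \text{is the identity matrix.}$$

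Let $\gn$ be the ideal of $\tQ$ generated by all the variables. By (\ref{Edef}), $E(\tQ )\subseteq \gn^2$. If $\xi$ commutes with $E$, then $\xi (s)x_i+s\, \xi (x_i)=E(\xi (x_i'))\in \gn^2$. Hence
$$\xi (s)(0)=\xi (x_i)(0)=0,\qquad i=0,\ldots ,m.$$
For any $\varphi \in \tQ$, the first two summands of (\ref{Edef}) send $\varphi$ into the ideal $(hx_1,\ldots ,hx_m,hy)$. So the coefficient of the monomial $sx_i$ in $E(\varphi )$ equals $\der_{x_i'}(\varphi )(0)$. Hence, for $\varphi \in \ker (E)$,
$$\der_{x_i'}(\varphi )(0)=0,\qquad i=0,\ldots ,m.$$
It follows from these two sets of equalities that
$$\xi_T(\varphi_{T'})(0)=\sum_{U\in Z}\xi_T(U)(0)\cdot \der_U(\varphi_{T'})(0).$$
Therefore, the square matrix $(\xi_T(U)(0))_{T,U\in Z}$ is invertible. In particular, one of the derivations $\xi =\xi_T$ has $\xi (y)(0)\neq 0$. As $\xi$ commutes with $E$,
$$E(\xi (y))=0,\qquad E(\xi (z))=\xi (hf)\, y+hf\, \xi (y).$$
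The ideal generated by $s$, the $x_i'$ and the set $Z$ is $E$-stable. The factor algebra is $R[h]$, and $E$ induces $h\d$ on it. Reduce the last two equalities modulo this ideal, cancel $h$ and then set $h=0$. We obtain $\d (\rho )=0$ and $\d (g)=\rho f$, where $\rho ,g\in R$ are the images of $\xi (y)$ and $\xi (z)$. Since $\rho (0)\neq 0$, condition (\ref{STAR}) holds. $\Box$

\begin{theorem}\label{CONJ}
Let $S\subseteq \N$ be a recursively enumerable set. There are a number $n$, an element $E\in \ggu_n$ and a computable sequence $E_a\in \ggu_n$, $a\in \N$, all with integer coefficients and independent of $K$, such that for every $N>n$ the following statements are equivalent.
\begin{enumerate}
\item $a\in S$.
\item $E_a$ and $E$ are conjugate under $\UAut_K(P_n)$.
\item $E_a$ and $E$ lie in the same $G_N$-orbit in $\ggu_N$.
\item $E_a$ and $E$ are stably conjugate.
\end{enumerate}
\end{theorem}

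{\it Proof}. Let $L$ be as in Lemma \ref{PDE}.(2) and let $b(a)=(v_1^a,0,\ldots ,0)$. Put $E=E(\d_L,0)$ and $E_a=E(\d_L,f_{b(a)})$.

$(1\Rightarrow 2)$ Use Proposition \ref{IMAGE} and Proposition \ref{ECRIT}.(1).

$(2\Rightarrow 3)$ An element of $\UAut_K(P_n)$ extends to an element of $\UAut_K(P_N)$ that fixes the new variables. Conjugation by this extension belongs to $G_N$.

$(3\Rightarrow 4)$ This is Corollary \ref{ORB}.

$(4\Rightarrow 1)$ By Proposition \ref{ECRIT}.(2) and Proposition \ref{IMAGE}, $b(a)\in \im (L)$. So $a\in S$. $\Box$

\begin{corollary}\label{CONJAUT}
There is a number $n_1$, independent of $K$, such that the following holds for every $n\geq n_1$.
\begin{enumerate}
\item There is $\tau \in \UAut_K(P_n)$, with rational coefficients, such that no algorithm decides whether an element of $\UAut_K(P_n)$ is conjugate to $\tau$ in $\Aut_K(P_n)$. The same holds with $\Aut_K(P_n)$ replaced by any of its subgroups that contains $\UAut_K(P_n)$, for example by the triangular group or the tame group.
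\item There is $E\in \ggu_n$, with integer coefficients, such that no algorithm decides membership in the $G_n$-orbit of $E$.
\end{enumerate}
\end{corollary}

{\it Proof}. Apply Theorem \ref{CONJ} to a set $S$ that is recursively enumerable but not recursive, and let $n_1$ exceed the resulting number of variables. Statement 2 is then immediate. For statement 1, put $\tau =e^E$. If $a\in S$, then $e^{E_a}$ is conjugate to $\tau$ in $\UAut_K(P_n)$. If $a\notin S$, then by Lemma \ref{EXP}.(1) it is not conjugate to $\tau$ even in $\Aut_K(P_n)$. $\Box$

\small{

}

\end{document}
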